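\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}_1(X)}
\newcommand{\HN}{H^{(N)}}
\newcommand{\xN}{x^{(N)}}
\newcommand{\dVN}{dV^{\otimes N}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Singular Hamiltonians and the heat kernel]{A heat kernel proof of the
large deviation principle for Gibbs measures with singular Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berman's large deviation principle for Gibbs measures
with quasi-superharmonic Hamiltonians, which underlies the probabilistic
construction of K\"ahler--Einstein metrics of negative Ricci curvature. The
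original proof rests on geometric analysis on the orbifolds $X^N/S_N$, with
control of the constants as the dimension grows. We replace this analysis by
Jensen's inequality and the fact that, at a fixed time, the logarithm of the
heat kernel of $X$ is Lipschitz. The same smoothing shows that the mean energy
of a volume form exists, and this leads to the formula for the solution of the
Calabi--Yau equation conjectured by Berman.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Berman \cite{B1} showed that the K\"ahler--Einstein metric of a canonically
polarized manifold can be recovered from a canonical random point process, as
the number of points tends to infinity. He deduced this from a general large
deviation principle (LDP), whose difficult half is the lower bound. The purpose
of this paper is to prove that LDP, in full generality, by an elementary
argument.

\subsection{The large deviation principle}

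Let $X$ be a compact Riemannian manifold, without boundary, with volume form
$dV$. We write $\M$ for the space of probability measures on $X$, with the weak
topology. The entropy of $\mu\in\M$ relative to $dV$ is
$D_{dV}(\mu):=\int\log(\mu/dV)\,\mu$ if $\mu$ has a density, and $+\infty$
otherwise. For $x\in X^N$ and $u\in C^0(X)$ put
\[
\delta_N(x):=\frac1N\sum_{i=1}^N\delta_{x_i},\qquad u(x):=\sum_{i=1}^Nu(x_i).
\]
A \emph{Hamiltonian} is a symmetric lower semi-continuous function
$\HN:X^N\to\,]-\infty,\infty]$. Its \emph{Gibbs measure} at inverse temperature
$\beta>0$ is the probability measure $e^{-\beta\HN}\dVN/Z_{N,\beta}$. More
generally, we consider the free energy in an exterior potential $u$,
\[
\F_{N,\beta}(u):=-\frac1{N\beta}\log\int_{X^N}e^{-\beta(\HN+u)}\dVN .
\]
A real functional $\F$ on $C^0(X)$ is \emph{Gateaux differentiable} if for each
$u$ there is a signed measure $d\F_{|u}$ such that
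$\frac{d}{ds}\F(u+sv)|_{s=0}=\pair{v}{d\F_{|u}}$ for all $v\in C^0(X)$.

\begin{thm}[{\cite[Theorem 1.1]{B1}}]\label{thm:main}
Suppose that the Hamiltonians $\HN$ have the following two properties.
\begin{itemize}
\item[(a)] For some sequence $\beta_N\to\infty$ the functionals
$\F_{N,\beta_N}$ converge pointwise on $C^0(X)$ to a Gateaux differentiable
functional $\F$.
\item[(b)] $\Delta_{x_1}\HN\le C$ on $X^N$, with $C$ independent of $N$.
\end{itemize}
Fix $\beta>0$. Then the measures $\Gamma_N:=(\delta_N)_*(e^{-\beta\HN}\dVN)$
satisfy an LDP on $\M$ with speed $\beta N$ and good rate functional
\[
F_\beta:=E+\frac1\beta D_{dV},\qquad
E(\mu):=\sup_{u\in C^0(X)}\big(\F(u)-\pair u\mu\big).
\]
The functional $F_\beta$ has exactly one minimizer $\mu_\beta$, and under the
Gibbs measures $\delta_N$ converges in law to $\mu_\beta$. If $u\in C^0(X)$
solves
\begin{equation}\label{eq:mf}
d\F_{|u}=\frac{e^{\beta u}dV}{\int_Xe^{\beta u}dV},
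\end{equation}
then $\mu_\beta=d\F_{|u}$.
\end{thm}

Here $E$ is the Legendre--Fenchel transform of $-\F(-\,\cdot)$, and the LDP
means that
\[
\limsup_{N\to\infty}\frac{\log\Gamma_N(K)}{\beta N}\le-\inf_KF_\beta,\qquad
\liminf_{N\to\infty}\frac{\log\Gamma_N(O)}{\beta N}\ge-\inf_OF_\beta
\]
for $K$ closed and $O$ open. Throughout, $N$ may be restricted to a subsequence.

The idea of the proof is as follows. Property (a) supplies \emph{one}
configuration close to a given $\mu$ with energy at most $NE(\mu)+o(N)$. To get
the entropy term one has to pass from this configuration to \emph{all}
configurations close to $\mu$, although $\HN$ may be infinite at some of them.
So we apply the heat flow to the density $e^{-\beta\HN}$ for a short time $t$.
This preserves the total mass and, by (b), lowers the density at any point by at
most a factor $e^{-\beta CNt}$. Moreover, the logarithm of the new density is
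Lipschitz in each particle, with a constant depending only on $t$, because the
logarithm of the heat kernel is. Hence the new density is large at all
configurations close to $\mu$.

\subsection{Application to K\"ahler--Einstein geometry}

Let $X$ be a compact complex manifold whose canonical bundle $K_X$ is positive.
A basis $s_1,\dots,s_{N_k}$ of $H^0(X,kK_X)$ gives the section
$\det S^{(k)}:=\det(s_i(x_j))$ over $X^{N_k}$, and $|\det S^{(k)}|^{2/k}$ is a
measure. Its normalization is independent of the basis and is called the
canonical point process.

\begin{thm}[{\cite[Theorem 1.2]{B1}}]\label{thm:ke}
The empirical measures of the canonical point processes converge in law to the
normalized volume form of the K\"ahler--Einstein metric of $X$. Their laws
satisfy an LDP with speed $N_k$, and the value of the rate functional at the
normalized volume form of a K\"ahler metric in $c_1(K_X)$ is the K-energy of
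that metric.
\end{thm}

As in \cite{B1}, this follows from Theorem \ref{thm:main} and the results of
Berman--Boucksom \cite{BB}. The heat flow also answers two questions left open in
\cite[Section 4.3 and Conjecture 6.1]{B1}: the existence of the mean energy
(Proposition \ref{prop:mean}) and a formula for the solution of the Calabi--Yau
equation (Theorem \ref{thm:cy}). Neither is used in the proofs of the two
theorems above.

\subsection{Comparison with previous proofs}

The proof in \cite{B1} combines configurations of nearly optimal energy, a
submean inequality and Sanov's theorem. We keep this plan, as well as the proof
of the upper bound. The difference lies in the submean inequality. In
\cite[Theorem 2.1]{B1} it is proved by the method of Li--Schoen \cite{LS}. This
requires the Cheng--Yau gradient estimate \cite{CY} with a constant linear in the
dimension, a Poincar\'e inequality with a controlled exponential constant, the
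extension of both to singular quotients, and a harmonic replacement argument.
The result is a local inequality, valid on any finite quotient of a manifold with
Ricci curvature bounded from below. Our Theorem \ref{thm:sub} concerns only
products, which is all that the LDP needs. Its proof takes a few lines and
involves no curvature and no quantitative estimate on the heat kernel. We also
replace the appeal to the Br\o ndsted--Rockafellar theorem \cite{BR} by a
maximization in finitely many variables.

Later accounts of the subject are given in \cite{B3,B4,Du}; we know of no earlier
proof of Theorem \ref{thm:main} that avoids the inequality of \cite{B1}. The
results of \cite{DLR,LW} concern interactions of finite order. The general
criteria of \cite{B2,GZ1} take the existence of the mean energy as a hypothesis.

Several of the devices below are borrowed. Integrating a Harnack inequality for a
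semigroup against its invariant measure is familiar from the work of Wang
\cite{Wa}, and the heat kernel was used to regularize Coulomb gases on manifolds
by Garc\'ia-Zelada \cite{GZ2}. The statements of the three lemmas in Section
\ref{sec:zero} are essentially in \cite{B1}. The proof of Lemma \ref{lem:fekete}
is the argument used for Fekete points in \cite{BBW}, and the penalization in
Lemma \ref{lem:recovery} is the idea behind \cite{BR} and \cite{Ek}. Localizing
by a large multiple of a distance function is the usual way to pass from a
Laplace principle to an LDP \cite[Section 1.2]{DE}.

\subsubsection*{Organization}
Sections \ref{sec:sub} and \ref{sec:ldp} contain the complete proof of Theorem
\ref{thm:main}. Section \ref{sec:rel} treats Gamma convergence and the mean
energy, and Section \ref{sec:ke} the complex geometric applications. We end with
a comment on negative temperatures.

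\section{A submean inequality on large products}\label{sec:sub}

\subsection{Setup}

Multiplying $dV$ by a constant $c$ multiplies $\Gamma_N$ by $c^N$, subtracts
$\log c$ from $D_{dV}$ and does not change $\F$. So we assume that $\int_XdV=1$,
and write $D:=D_{dV}\ge0$. We take $X$ to be connected, with distance function
$d$; see Remark \ref{rem:disc} for the general case. The sup-norm is denoted by
$\|\cdot\|_\infty$. We use three textbook facts.

\subsubsection*{The Wasserstein distance}
The Wasserstein $1$-distance $W$ metrizes the compact space $\M$, and
\begin{equation}\label{eq:W}
W(\delta_N(x),\delta_N(y))=\min_{\pi\in S_N}\frac1N\sum_{i=1}^Nd(x_i,y_{\pi(i)})
\end{equation}
\cite[Introduction and Theorem 7.12]{Vi}. Its open balls are denoted by
$B_r(\mu)$.

\subsubsection*{Sanov's theorem}
The measures $V_N:=(\delta_N)_*\dVN$ satisfy an LDP on $\M$ with speed $N$ and
lower semi-continuous rate functional $D$ \cite[Theorem 6.2.10]{DZ}.

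\subsubsection*{The heat kernel}
For $t>0$ the kernel $p_t(a,b)$ of $P_t:=e^{t\Delta}$ with respect to $dV$ is
smooth, symmetric and strictly positive on $X\times X$, and $P_t1=1$. As $t\to0$,
$P_t$ tends to the identity strongly on $C^0$ and on $L^1$ \cite{Ch}.

\medskip
Since $\log p_t$ is smooth and $X$ is compact, there is a finite constant $L_t$
such that
\begin{equation}\label{eq:L}
p_t(a',b)\ge e^{-L_td(a,a')}p_t(a,b)\qquad(a,a',b\in X).
\end{equation}
Its size will be irrelevant. Since the functions $d(a,\cdot)$ form a compact
subset of $C^0(X)$,
\[
\sigma_t:=\sup_{a\in X}\int_Xd(a,b)\,p_t(a,b)\,dV(b)\to0\qquad(t\to0).
\]
The heat semigroup of $X^N$, whose kernel is $\prod_ip_t(x_i,z_i)$, will also be
denoted by $P_t$.

Property (b) is understood in the sense of distributions, with $\HN\in L^1$. In
the proof of Theorem \ref{thm:main} it is used only through the inequality
\begin{equation}\label{eq:super}
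P_t\HN\le\HN+CNt\qquad\text{on }X^N.
\end{equation}
To obtain it, note that $\Delta\HN\le CN$ on $X^N$, by symmetry, so that
$\partial_tP_t\HN\le CN$. Hence, as $t$ decreases to $0$, the smooth functions
$P_t\HN-CNt$ increase to a symmetric lower semi-continuous function, which equals
$\HN$ almost everywhere. We take this representative of $\HN$, which changes
nothing in Theorem \ref{thm:main}. Then \eqref{eq:super} holds at every point.

\subsection{Statement and proof of the submean inequality}

\begin{thm}\label{thm:sub}
Let $G:X^N\to\,]-\infty,\infty]$ be symmetric, measurable and bounded from below.
Then, for all $x\in X^N$ and $t,r>0$,
\[
\int_{X^N}e^{-G}\dVN\ \ge\ e^{-NL_tr}\;e^{-(P_tG)(x)}\;
V_N\big(B_r(\delta_N(x))\big).
\]
\end{thm}

\begin{proof}
The function $f:=P_t(e^{-G})$ is symmetric and has the same integral as $e^{-G}$.
Suppose that $\delta_N(y)\in B_r(\delta_N(x))$. By \eqref{eq:W} we can reorder
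the $y_i$, without changing $f(y)$, so that $\sum_id(x_i,y_i)<Nr$. Applying
\eqref{eq:L} in each variable, and then Jensen's inequality, gives
\[
f(y)\ge e^{-NL_tr}f(x)\ge e^{-NL_tr}e^{-(P_tG)(x)}.
\]
Now integrate over all such $y$.
\end{proof}

For $G=\beta\HN$ the theorem and \eqref{eq:super} give
\[
e^{-\beta\HN(x)}\le e^{N(\beta Ct+L_tr)}\,
\frac{Z_{N,\beta}}{V_N(B_r(\delta_N(x)))} .
\]
The point is that $\beta Ct+L_tr$ can be made as small as we like, by choosing
first $t$ and then $r$.

\begin{rem}\label{rem:disc}
If $X$ is not connected, truncate $d$ at $1$, and use the positive kernel $p_t+t$
in \eqref{eq:L} and in the definition of $f$. Then $f\ge P_t(e^{-G})$ and
$\int f=(1+t)^N\int e^{-G}$. So Theorem \ref{thm:sub} holds with $L_tr+t$ in
place of $L_tr$, and Section \ref{sec:ldp} goes through with the same
substitution.
\end{rem}

\section{Proof of the large deviation principle}\label{sec:ldp}

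\subsection{Preliminaries at zero temperature}\label{sec:zero}

For $u\in C^0(X)$ set
\[
m_N(u):=\frac1N\min_{X^N}(\HN+u).
\]

\begin{lem}\label{lem:min}
We have $m_N(u)\to\F(u)$ for every $u\in C^0(X)$, and $\log Z_{N,\beta}=O(N)$.
\end{lem}

\begin{proof}
Let $b>0$ and fix $R$ larger than the diameter of $X$, so that a ball of radius
$R$ is all of $\M$. Apply Theorem \ref{thm:sub} to $G=b(\HN+u)$ at a minimum
point $x$ of $G$, with $r=R$. By \eqref{eq:super} this gives the second of the
inequalities
\[
m_N(u)\le\F_{N,b}(u)\le m_N(u)+Ct+\|P_tu-u\|_\infty+L_tR/b,
\]
and the first one is trivial. Taking $b=\beta_N$ and letting $N\to\infty$ and
then $t\to0$ proves the first claim. Taking $b=\beta$, $u=0$ and $t=1$ then
proves the second.
\end{proof}

In particular $\F$ is $1$-Lipschitz for the sup-norm, since each $m_N$ is.

\begin{lem}\label{lem:fekete}
Let $\xN$ minimize $\HN+u$ and put $\nu:=d\F_{|u}$. Then $\delta_N(\xN)\to\nu$ in
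$\M$ and
\begin{equation}\label{eq:legendre}
\lim_{N\to\infty}\frac1N\HN(\xN)=\F(u)-\pair u\nu=E(\nu).
\end{equation}
\end{lem}

\begin{proof}
For $v\in C^0(X)$ we have $m_N(u+v)\le m_N(u)+\pair v{\delta_N(\xN)}$. So any
limit point $\nu'$ of $\delta_N(\xN)$ satisfies
\[
\F(u+v)\le\F(u)+\pair v{\nu'}\qquad\text{for all }v\in C^0(X).
\]
Replacing $v$ by $sv$ and letting $s\to0$ from both sides shows that $\nu'=\nu$.
The first equality in \eqref{eq:legendre} now follows from Lemma \ref{lem:min}.
The displayed inequality says that the supremum defining $E(\nu)$ is attained at
$u$, which is the second equality.
\end{proof}

\begin{lem}\label{lem:recovery}
Let $\mu\in\M$ satisfy $E(\mu)<\infty$ and let $r>0$. Then there are $\xN\in X^N$
such that $\delta_N(\xN)\in B_r(\mu)$ for large $N$ and
$\limsup_N\HN(\xN)/N\le E(\mu)$.
\end{lem}

\begin{proof}
By the definition of the weak topology there are a finite dimensional subspace
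$U\subset C^0(X)$ and $\eta>0$ such that $B_r(\mu)$ contains every $\nu\in\M$
satisfying
\begin{equation}\label{eq:nbhd}
\pair v{\nu-\mu}\le\eta\|v\|_\infty\qquad\text{for all }v\in U.
\end{equation}
The continuous function $u\mapsto\F(u)-\pair u\mu-\eta\|u\|_\infty$ is at most
$E(\mu)-\eta\|u\|_\infty$, so its restriction to $U$ has a maximum point $u$. Put
$\nu:=d\F_{|u}$. Comparing $u$ with $u+sv$, as $s\downarrow0$, gives
\eqref{eq:nbhd}. Comparing $u$ with $(1-s)u$ gives $\pair u{\nu-\mu}\ge0$, and
hence
\[
\F(u)-\pair u\nu\le\F(u)-\pair u\mu\le E(\mu).
\]
By Lemma \ref{lem:fekete}, minimizers of $\HN+u$ have the required properties.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

Fix $\mu\in\M$. For any $u\in C^0(X)$ we have
$\HN/N\ge m_N(u)-\pair u{\delta_N}$. Using Lemma \ref{lem:min} and then taking
the supremum over $u$ we get
\begin{equation}\label{eq:liminf}
\lim_{\epsilon\to0}\liminf_{N\to\infty}\
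\inf_{\delta_N(x)\in B_\epsilon(\mu)}\frac{\HN(x)}N\ge E(\mu).
\end{equation}
Together with Sanov's theorem and the lower semi-continuity of $D$ this yields
\[
\lim_{\epsilon\to0}\limsup_{N\to\infty}\frac1{\beta N}
\log\Gamma_N(B_\epsilon(\mu))\le-E(\mu)-\frac1\beta D(\mu)=-F_\beta(\mu).
\]
A closed subset of $\M$ is compact, so the upper bound follows by covering it
with finitely many small balls.

\subsection{The lower bound}\label{sec:lower}

Fix $\epsilon>0$ and $\mu\in\M$ with $F_\beta(\mu)<\infty$. We have to show that
\begin{equation}\label{eq:goal}
\liminf_{N\to\infty}\frac1{\beta N}\log\Gamma_N(B_\epsilon(\mu))\ge-F_\beta(\mu).
\end{equation}
Choose $M>0$ such that $K:=\inf_Nm_N(0)+M\epsilon>F_\beta(\mu)$, and set
\[
G_N:=\beta\big(\HN+NM\,W(\delta_N,\mu)\big).
\]
Then $G_N\ge\beta\HN$ everywhere, and $G_N\ge\beta NK$ where
$\delta_N\notin B_\epsilon(\mu)$. Hence
\begin{equation}\label{eq:split}
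\int_{X^N}e^{-G_N}\dVN\le\Gamma_N(B_\epsilon(\mu))+e^{-\beta NK}.
\end{equation}

To bound the integral from below, fix $t,r>0$ and take $\xN$ as in Lemma
\ref{lem:recovery}. By \eqref{eq:W} we have
$W(\delta_N(z),\mu)\le W(\delta_N(x),\mu)+\frac1N\sum_id(x_i,z_i)$. This and
\eqref{eq:super} give, for large $N$,
\[
\frac1{\beta N}(P_tG_N)(\xN)\le\frac1N\HN(\xN)+Ct+M(r+\sigma_t).
\]
Moreover $B_{2r}(\delta_N(\xN))\supset B_r(\mu)$. So Theorem \ref{thm:sub}, with
radius $2r$, and Sanov's theorem show that
\begin{multline}\label{eq:lower}
\liminf_{N\to\infty}\frac1{\beta N}\log\int_{X^N}e^{-G_N}\dVN\\
\ge-E(\mu)-Ct-M(r+\sigma_t)-\frac1\beta\Big(2L_tr+\inf_{B_r(\mu)}D\Big).
\end{multline}
The infimum is at most $D(\mu)$, and the left hand side depends on neither $r$
nor $t$. Letting $r\to0$ and then $t\to0$, we find that the left hand side is at
least $-F_\beta(\mu)$. Since $K>F_\beta(\mu)$, the last term in \eqref{eq:split}
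is negligible, and \eqref{eq:goal} follows.

\subsection{The minimizer and its equation}

As a supremum of continuous affine functions, $E$ is convex and lower
semi-continuous. So $F_\beta$ is lower semi-continuous on the compact space $\M$.
It is therefore a good rate functional and attains its infimum. The LDP, applied
to the whole space, gives $-(\beta N)^{-1}\log Z_{N,\beta}\to\inf F_\beta$, and
this number is finite by Lemma \ref{lem:min}. Since $D$ is strictly convex where
it is finite, the minimizer $\mu_\beta$ is unique. By the upper bound, the laws
$\Gamma_N/Z_{N,\beta}$ give exponentially small mass to any closed set not
containing $\mu_\beta$. Thus $\delta_N\to\mu_\beta$ in law.

Finally, let $u$ solve \eqref{eq:mf} and put $\nu:=d\F_{|u}$. For any $\mu\in\M$,
\[
F_\beta(\mu)\ge\F(u)-\pair u\mu+\frac1\beta D(\mu)
=\F(u)-\frac1\beta\log\int_Xe^{\beta u}dV+\frac1\beta D_\nu(\mu),
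\]
with equality for $\mu=\nu$, by \eqref{eq:legendre}. The entropy $D_\nu(\mu)$
relative to $\nu$ is non-negative and vanishes at $\mu=\nu$. Hence
$\nu=\mu_\beta$, and Theorem \ref{thm:main} is proved. \qed

\section{Relations to Gamma convergence and the mean energy}\label{sec:rel}

\subsection{Gamma convergence and varying temperature}

In Sections \ref{sec:upper} and \ref{sec:lower} property (a) was needed only for
\eqref{eq:liminf} and Lemma \ref{lem:recovery}; the bound
$\inf_Nm_N(0)>-\infty$ follows from \eqref{eq:liminf} by compactness. These two
statements say that $\HN/N$ Gamma converges to $E$. So the same proof gives the
LDP whenever \eqref{eq:super} holds and $\HN/N$ Gamma converges to some
$E:\M\to\,]-\infty,\infty]$, convex or not.

One may also replace $\beta$ in those two sections by a sequence of positive
numbers tending to $\beta\in\,]0,\infty]$, with $F_\infty:=E$. When
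$\beta=\infty$, use $V_N\le1$ in the upper bound, and note that the last term in
\eqref{eq:lower} vanishes, because every ball contains a measure of finite
entropy. This recovers \cite[Theorem 4.1]{B1}.

\subsection{Existence of the mean energy}

Put $\bar E_N(\mu):=\frac1N\int_{X^N}\HN\mu^{\otimes N}$.

\begin{prop}\label{prop:mean}
Suppose that $X$ is connected and that \textup{(a)} and \textup{(b)} hold. If
$\mu=\rho\,dV\in\M$ with $\rho$ continuous, then $\bar E_N(\mu)\to E(\mu)$.
\end{prop}

\begin{proof}
Since $\bar E_N(\mu)\ge m_N(u)-\pair u\mu$ for all $u$, we have
$\liminf\bar E_N(\mu)\ge E(\mu)$. For the converse we may assume that
$E(\mu)<\infty$.

If $h\in C^\infty(X)$ and $\Delta h\le C$, then $P_1h\le h+C$. Evaluating at a
minimum point of $h$ gives $\int(h-\min h)\,dV\le A:=C/\min p_1$. Changing one
factor at a time, we deduce that
\begin{equation}\label{eq:tele}
\Big|\int_{X^N}\HN(z)\Big(\prod_i\rho_i(z_i)-\prod_i\rho_i'(z_i)\Big)\dVN\Big|
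\le A\sum_i\|\rho_i-\rho_i'\|_\infty
\end{equation}
for all continuous probability densities $\rho_i,\rho_i'$. (If $\HN$ is not
smooth, apply this to $P_s\HN$, which also satisfies (b), and let $s\to0$.)

Take first $\rho_i=p_t(y_i,\cdot)$ and $\rho_i'=p_t(x_i,\cdot)$. By symmetry,
\eqref{eq:W} and \eqref{eq:super}, we get
\[
\frac1NP_t\HN(y)\le\frac1N\HN(x)+Ct+A_t\,W(\delta_N(x),\delta_N(y)),
\]
with $A_t$ independent of $N$. Taking instead $\rho_i=\rho$ and
$\rho_i'=P_t\rho$ in \eqref{eq:tele} gives
\[
\bar E_N(\mu)\le\frac1N\int_{X^N}(P_t\HN)\,\mu^{\otimes N}
+A\|\rho-P_t\rho\|_\infty .
\]
Insert the first inequality into the second, with $x=\xN$ from Lemma
\ref{lem:recovery}. By the law of large numbers
$\int W(\delta_N,\mu)\,\mu^{\otimes N}\to0$, and so
\[
\limsup_{N\to\infty}\bar E_N(\mu)\le E(\mu)+Ct+A_tr+A\|\rho-P_t\rho\|_\infty .
\]
Let $r\to0$ and then $t\to0$.
\end{proof}

\section{Applications to K\"ahler--Einstein geometry}\label{sec:ke}

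\subsection{Setup}

Let $L$ be a line bundle on a compact connected complex manifold $X$ of dimension
$n$, with a smooth metric $\|\cdot\|$ whose curvature form $\omega_0\in c_1(L)$
is K\"ahler. With $dd^c:=\frac i{2\pi}\partial\bar\partial$ put
\[
\omega_\varphi:=\omega_0+dd^c\varphi,\qquad
MA(\varphi):=\omega_\varphi^n\Big/\int_X\omega_0^n,\qquad dV:=MA(0).
\]
Let $\mathcal E$ be the Monge--Amp\`ere energy, i.e.\ the primitive of $MA$ with
$\mathcal E(0)=0$. For $u\in C^0(X)$ let $\Pi u$ be the largest $\omega_0$-psh
function below $u$. Form $\det S^{(k)}$ from a basis of $H^0(X,kL)$ which is
orthonormal for $(\|\cdot\|,dV)$, and set
\[
\HN:=-\frac1k\log\|\det S^{(k)}\|^2,\qquad N=N_k:=\dim H^0(X,kL).
\]
In each variable $-\HN$ is $\omega_0$-psh or identically $-\infty$. So (b) holds
for the Riemannian metric defined by $\omega_0$. Property (a), with
$\beta_{N_k}=k$, is the following result.

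\begin{thm}[{Berman--Boucksom \cite[Theorems A and B]{BB}}]
For every $u\in C^0(X)$ we have $\F_{N_k,k}(u)\to\F(u):=\mathcal E(\Pi u)$. The
functional $\F$ is Gateaux differentiable, with $d\F_{|u}=MA(\Pi u)$.
\end{thm}

If $\omega_\varphi$ is K\"ahler, then $\Pi\varphi=\varphi$, and
\eqref{eq:legendre} becomes
\begin{equation}\label{eq:EMA}
E(MA(\varphi))=\mathcal E(\varphi)-\pair\varphi{MA(\varphi)}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:ke}}

Take $L=K_X$, let $\omega_0\in c_1(K_X)$ be the K\"ahler--Einstein metric given
by the Aubin--Yau theorem \cite{Au,Y}, and give $K_X$ the metric induced by $dV$.
The K\"ahler--Einstein equation says that the curvature of this metric is
$\omega_0$. We have $|\det S^{(k)}|^{2/k}=e^{-\HN}\dVN$, so the canonical process
is the Gibbs measure with $\beta=1$. Since $d\F_{|0}=dV$, the function $u=0$
solves \eqref{eq:mf}. Theorem \ref{thm:main} therefore gives the convergence
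towards $dV$, and an LDP for the laws with rate functional $F_1-F_1(dV)=F_1$. By
\eqref{eq:EMA},
\[
F_1(MA(\varphi))=D(MA(\varphi))+\mathcal E(\varphi)-\pair\varphi{MA(\varphi)},
\]
which is the Chen--Tian formula \cite{Chen} for the K-energy of $\omega_\varphi$
with base point $\omega_0$. \qed

\subsection{The Calabi--Yau equation}

Return to a general $(L,\|\cdot\|)$ as above and let $\mu\in\M$ be a smooth
volume form. By Yau's theorem \cite{Y} there is a unique smooth $\varphi_\mu$
such that $\omega_{\varphi_\mu}>0$, $MA(\varphi_\mu)=\mu$ and
$\pair{\varphi_\mu}\mu=0$. The next statement is \cite[Conjecture 6.1]{B1}. It is
indicated there that it would follow from the existence of the mean energy. We
give a derivation based on the convexity of $\bar E_N$.

\begin{thm}\label{thm:cy}
Define
\[
\varphi_k:=\frac1k\int_{X^{N_k-1}}
\log\|\det S^{(k)}(\cdot,x_2,\dots,x_{N_k})\|^2\,\mu^{\otimes(N_k-1)}-c_k,
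\]
where the constant $c_k$ is chosen so that $\pair{\varphi_k}\mu=0$. Then
$\varphi_k\to\varphi_\mu$ in $L^1(X)$.
\end{thm}

\begin{proof}
Let $\nu\in\M$ be another smooth volume form and put $\theta:=\nu-\mu$. We claim
that the polynomial $s\mapsto\bar E_N(\mu+s\theta)$ is convex on $[0,1]$. Its
second derivative is
$(N-1)\int\HN\,\theta\otimes\theta\otimes(\mu+s\theta)^{\otimes(N-2)}$. So it is
enough to show, for almost all $(x_3,\dots,x_N)$, that
\begin{equation}\label{eq:pos}
\int_{X^2}\HN(x,y,x_3,\dots,x_N)\,\theta(x)\theta(y)\ge0 .
\end{equation}
Choose a basis of $H^0(X,kL)$ whose first two elements $s_1,s_2$ vanish at
$x_3,\dots,x_N$. As a function of $(x,y)$, the determinant is then a multiple of
$s_1(x)s_2(y)-s_2(x)s_1(y)$, and the multiple is non-zero for almost all
$(x_3,\dots,x_N)$. View $f:=[s_1:s_2]$ as a map, defined almost everywhere, to
the unit sphere in $\mathbb R^3$. By the formula for the chordal distance,
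\[
k\HN(x,y,x_3,\dots,x_N)=-\log|f(x)-f(y)|^2-w(x)-w(y)+\text{const},
\]
where $w:=\log(\|s_1\|^2+\|s_2\|^2)$. All terms are integrable, and only the
first contributes to \eqref{eq:pos}, since $\theta$ has mass zero. Now
$-\log a=\int_0^\infty(e^{-\tau a}-e^{-\tau})\,d\tau/\tau$, with an integrand
whose sign does not depend on $\tau$. By Fubini's theorem the left hand side of
\eqref{eq:pos} thus equals
\[
\frac1k\int_0^\infty\frac{d\tau}\tau\int_{X^2}
e^{-\tau|f(x)-f(y)|^2}\theta(x)\theta(y).
\]
This is non-negative, because Gaussian kernels are positive definite, and the
claim follows.

Comparing the convex polynomial with its tangent at $s=0$ gives
\[
\bar E_N(\nu)\ge\bar E_N(\mu)-\pair{\varphi_k}{\nu-\mu}.
\]
The functions $\varphi_k$ are $\omega_0$-psh and have mean zero with respect to
$\mu$, so they form a relatively compact subset of $L^1(X)$ \cite{GuZ}. Let
$\varphi$ be a limit point. By Proposition \ref{prop:mean}, $\mu$ minimizes
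$E(\nu)+\pair\varphi\nu$ among smooth volume forms $\nu\in\M$. Take
$\nu=MA(\varphi_\mu+sv)$, with $v\in C^\infty(X)$, and differentiate at $s=0$
using \eqref{eq:EMA}. The result is
\[
\int_X(\varphi-\varphi_\mu)\,dd^cv\wedge\omega_{\varphi_\mu}^{n-1}=0 .
\]
Thus $\varphi-\varphi_\mu$ is weakly harmonic for the K\"ahler metric
$\omega_{\varphi_\mu}$, and hence constant. The normalizations force
$\varphi=\varphi_\mu$.
\end{proof}

\section{Outlook}

The sign of $\beta$ matters when \eqref{eq:super} is multiplied by $\beta$, and
also in the upper bound. For $\beta<0$ both inequalities point the wrong way.
Proposition \ref{prop:mean} does not involve $\beta$, and it establishes for
volume forms the mean energy hypothesis used at negative temperature in
\cite{B2}. The conjectural LDP on Fano manifolds \cite{B3,B4} also requires
control of the configurations at which $\HN$ is very large, and the present
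method gives none.

\end{document}
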